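\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{subsection}

\newtheorem{main}{Theorem}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Two-torsion points on theta divisors\\ in dimension five and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that an irreducible theta divisor on a principally polarized abelian variety (ppav) of dimension five contains at most $562$ two-torsion points, and that the bound is reached only by the symmetric theta divisors of hyperelliptic Jacobians. It also constructs irreducible theta divisors in dimension $g$ that miss at most $g^{5/4}12^{g/2}$ of the $4^g$ two-torsion points. As a result, the hyperelliptic bound proposed by G. Pareschi and R. Salvati Manni is shown to hold in dimension $g$ exactly when $g\le5$.
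\end{abstract}

\section*{Introduction}

Special principally polarized abelian varieties (ppavs) can often be recognized by the vanishing of their theta constants, and a basic problem is to decide how many of these constants can vanish at once. Let $A$ be a ppav of dimension $g$, let $\Theta$ be any effective divisor representing the polarization, and set
$$\Theta(2)=\#(\Theta\cap A[2]).$$
When $\Theta$ is symmetric, $\Theta(2)$ is $2^{g-1}(2^g-1)$ plus the number of vanishing even theta constants. After work of Marcucci--Pirola \cite{mp} and Auffarth--Pirola--Salvati Manni \cite{aps}, Pareschi and Salvati Manni \cite{ps} proved that $\Theta(2)\le4^g-3^g$, with equality only for products of elliptic curves.

This leaves the case where $(A,\Theta)$ is indecomposable, that is, where $\Theta$ is irreducible. In \cite{ps}, Section 4.5, the authors ask for an estimate in this case, and suggest that
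\begin{equation}\tag{$*$}
\Theta(2)\le 4^g-\binom{2g+1}{g}.
\end{equation}
The right side is the value for a symmetric theta divisor on a hyperelliptic Jacobian \cite{tata}. For symmetric $\Theta$, the inequality $(*)$ is classical when $g\le3$. For $g=4$ it is a result of Debarre \cite{deb1}, and equality is also reached by a non-hyperelliptic fourfold of Varley \cite{var}.

Our first result proves $(*)$ in dimension five, where \cite{ps} gives $\Theta(2)\le780$.

\begin{main}\label{A}
If $(A,\Theta)$ is an indecomposable ppav of dimension five, then
$$\Theta(2)\le562.$$
Equality holds if and only if $(A,\Theta)$ is the Jacobian of a hyperelliptic curve and $\Theta$ is symmetric.
\end{main}

Thus, among indecomposable ppavs of dimension five, hyperelliptic Jacobians are characterized by having $66$ vanishing even theta constants, with no condition on the characteristics. Theorem \ref{detail} gives the bounds case by case. There is no room to spare: Example \ref{ex65} is an indecomposable fivefold with $65$ vanishing even theta constants.

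\medskip
In higher dimensions the picture changes. A hyperelliptic theta divisor misses a proportion of $A[2]$ that decays only like $g^{-1/2}$. For other irreducible theta divisors this proportion can be exponentially small.

\begin{main}\label{B}
For every $g\ge3$ there is an indecomposable ppav $(A,\Theta)$ of dimension $g$, with $\Theta$ symmetric, such that
$$4^g-\Theta(2)\le g^{5/4}\,12^{g/2}.$$
\end{main}

The same construction violates $(*)$ from dimension six on, and so we obtain:

\begin{main}\label{C}
The inequality $(*)$ holds for all indecomposable ppavs of dimension $g$ if and only if $g\le5$.
\end{main}

The ground field is $\CC$. In Theorem \ref{A}, the hard case is that of a symmetric theta divisor with non-isolated singularities. Such fivefolds were classified by Debarre \cite{deb2} and Donagi \cite{don}, using Beauville's Prym varieties of stable curves \cite{bea}. Apart from Jacobians, they are built from abelian varieties whose polarization is a pencil, and we count how the two-torsion points are distributed among the members of these pencils. Section 1 sets up the count and puts the classification in the form we need, Proposition \ref{structure}. Theorem \ref{A} is proven in Section 2. Section 3 attaches ppavs to binary codes and proves Theorems \ref{B} and \ref{C}.

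\section{Preliminaries}

The \emph{degree} of a polarized abelian variety $(B,L)$ will mean $h^0(L)$, and abelian subvarieties carry the induced polarization. A ppav $A$ is indecomposable if and only if it has no abelian subvariety of degree one other than $0$ and $A$. If $B,B'\subset A$ are complementary abelian subvarieties, they have the same degree, and $B\cap B'$ is the kernel of both induced polarizations (\cite{bl}, Section 12.1).

The symmetric theta divisors on $A$ are translates of one another by $A[2]$, so they share the same value of $\Theta(2)$. Each has odd multiplicity at exactly $2^{g-1}(2^g-1)$ points of $A[2]$, and is singular at any other point of $A[2]$ that it contains.

\subsection{Polarizations of degree two}\label{pencils}

Let $(B,L)$ have dimension $t$ and degree two, and let $\phi:B\dashrightarrow\PP^1$ be the map given by $|L|$. Write $F_c$ for the member of $|L|$ corresponding to $c\in\PP^1$. The kernel $K\cong(\ZZ/2\ZZ)^2$ of the polarization acts on $B$ by translations and on $\PP^1$ as the Klein four-group, and $\phi$ is equivariant. Each nonzero $h\in K$ has two fixed points on $\PP^1$, which are exchanged by the other two nonzero elements.

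We always translate $L$ so that \emph{every member of $|L|$ is symmetric}. To see that this is possible, start with $L$ symmetric. Then $-1$ induces an automorphism of $\PP^1$ commuting with $K$, hence equal to some $h\in K$, and we translate by a point $a$ with $2a=h$. If two such normalizations differ by a translation $a$, then $2a$ preserves every member of $|L|$, so $2a=0$.

Lift $-1$ to $L$ so that it acts trivially on $H^0(L)$. Call a point of $B[2]$ \emph{even} or \emph{odd} according to the sign of the action on its fiber. By the holomorphic Lefschetz formula there are $2^{2t-1}-2^t$ odd points. They are base points of $|L|$. A member of $|L|$ through an even point is singular there.

For $h\in K$, the set $B^h=\{y\in B:2y=h\}$ is a union of $4^{t-1}$ orbits of $K$. We define
\begin{align*}
b_h&=\text{the number of orbits in $B^h$ consisting of base points of $|L|$},\\
n(c)&=\text{the number of points of $B[2]\cap F_c$ that are not base points},
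\end{align*}
and $b=\sum_{h\ne0}b_h$. These numbers do not depend on the normalization. If $y\in B^h$ is not a base point, then $\phi(y)=\phi(-y)=\phi(y+h)$. Therefore, for $h\ne0$, each orbit in $B^h$ outside the base locus maps two-to-one onto the pair of fixed points of $h$. In particular,
\begin{equation}\label{sector}
\#(B^h\cap F_c)=2\cdot4^{t-1}+2b_h\qquad\text{if $h\ne0$ fixes $c$.}
\end{equation}

\begin{lem}\label{quot}
Let $h\in K$ be nonzero, and let $c$ be a fixed point of $h$. Then $F_c$ is the pull-back of a symmetric theta divisor $\Theta$ on $B/\langle h\rangle$, and
$$\Theta(2)=4^{t-1}+2b_0+b_h+\tfrac12n(c).$$
\end{lem}

\begin{proof}
The divisor $F_c$ is invariant under $h$, so it descends to a polarization of degree one. The preimage in $B$ of the two-torsion of $B/\langle h\rangle$ is $B^0\cup B^h$. Now add $\#(B^0\cap F_c)=4b_0+n(c)$ to \eqref{sector} and divide by two.
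\end{proof}

\begin{lem}\label{glue}
Let $(A,\Theta)$ be a ppav of dimension five with $\Theta$ symmetric, and let $B,B'$ be complementary abelian subvarieties of degree two. Mark the objects attached to $B'$ with a prime, and set $q=4^{\dim B-1}$ and $q'=4^{\dim B'-1}$. If $b'=0$, then
$$\Theta(2)=384+2q'b+4qb_0'+\sum_{i=1}^{q'-b_0'}\bigl(4b_0+n(c_i)\bigr).$$
Here the $c_i$ are the values of $\phi'$ at representatives of the orbits in $B'[2]$ outside the base locus, under a suitable $K$-equivariant identification of the two lines $\PP^1$.
\end{lem}

\begin{proof}
We have $K=K'=B\cap B'$, and the kernel of the addition map $B\times B'\to A$ is the diagonal copy of $K$. After translation, $\Theta$ pulls back to the divisor of a tensor in $H^0(L)\otimes H^0(L')$. This translate is again symmetric, since $-1$ acts trivially on both factors. The tensor has rank two, because no member of $|L|$ is $K$-invariant. It therefore defines a $K$-equivariant identification of the two lines, under which $y+y'\in\Theta$ if and only if $y'$ is a base point or $y\in F_{\phi'(y')}$.

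Choose a representative $y'$ of each orbit in each $B'^h$. Every point of $A[2]$ is uniquely a sum $y+y'$, where $y'\in B'^h$ is a representative and $y\in B^h$. For $h\ne0$, each of the $q'$ representatives contributes $2q+2b_h$ points of $\Theta$, by \eqref{sector}. For $h=0$, a base point contributes $4q$, and any other representative contributes $4b_0+n(\phi'(y'))$. Since $qq'=64$, the formula follows.
\end{proof}

\subsection{Bielliptic Prym varieties and their limits}

Two kinds of polarized abelian varieties of degree two and dimension $t$ will occur.
\begin{itemize}
\item[(I)] $B$ is the Prym variety of a double cover $C\to E$ of a smooth curve of genus one, branched at $2t$ points, with the polarization induced from $JC$.
\item[(II)] $B\to JH$ is the \'etale double cover defined by $w-w'\in JH[2]$, where $w\ne w'$ are Weierstrass points of a hyperelliptic curve $H$ of genus $t$. The polarization is pulled back from $JH$.
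\end{itemize}
We use the following classification.

\begin{teo}[Debarre \cite{deb2}; see also Donagi \cite{don}, Section 3]\label{N1}
The locus in $\mathcal A_5$ where $\dim\Sing\Theta\ge1$ is the union of the closure of the Jacobian locus, the locus of products, and three irreducible closed sets $\mathcal E_{5,0}$, $\mathcal E_{5,1}$, $\mathcal E_{5,2}$. A general member $A$ of $\mathcal E_{5,t}$ is the Prym variety of an \'etale double cover of a bielliptic curve, and there is an isogeny $B_t\times B_{5-t}\to A$ pulling $\Theta$ back to the product polarization. Here $B_0=0$, and $B_s$ is of type \textnormal{(I)} and dimension $s$ for $s>0$.
\end{teo}

We need all members of these loci, and so must describe the limits of varieties of type (I). The boundary of the bielliptic Prym locus has been worked out by Podelski \cite{pod1,pod2}. We give a direct proof of the part we use.

\begin{lem}\label{limit}
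Let $(B,L)$ be a polarized abelian variety of dimension $t\ge2$ that is a specialization of varieties of type \textnormal{(I)}, and has no nonzero abelian subvariety of degree one. Then either $B$ is of type \textnormal{(I)}, or it is the \'etale double cover of a product $JH_1\times\dots\times JH_m$ defined by $(w_j-w_j')_j$, with the pulled back polarization. Here each $H_j$ is a double cover of $\PP^1$ of positive genus, and $w_j\ne w_j'$ are ramification points.
\end{lem}

\begin{proof}
After a base change, the covers specialize to an admissible double cover $C\to E$ \cite{hm}, where $E$ with its $2t$ branch points is a stable pointed curve of genus one. The identity component of the anti-invariant part of $JC$ is a semiabelian limit of the Prym varieties. By uniqueness of such limits it is $B$, and $L$ is induced from the Jacobian of the normalization of $C$.

Call a component of $E$ \emph{split} if its preimage is reducible. Let $s$ be the number of split components, and $u$ the number of nodes of $E$ with two preimages. The first Betti numbers of the dual graphs of $C$ and $E$ differ by $u-s$. This difference is the toric rank of $B$, so $u=s$.

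Form a graph whose edges are these $u$ nodes, with a vertex for each split component and one more vertex for all other components together. A split component carries no branch point, and all its nodes are among the $u$. Hence the graph is connected, and so is a tree. By stability, a split component of geometric genus zero has valence at least three.

Suppose $s>0$. Then the tree must be a single edge, joining the extra vertex to a smooth component of genus one. So $E$ and $C$ are of compact type. The components of $C$ over the rational components of $E$ have total genus $t-1>0$, and the product of their Jacobians is a subvariety of $B$ of degree one. This is excluded, so $u=s=0$.

Next, suppose that a smooth rational component of $E$ meets the rest of $E$ in one point. The cover is ramified over that point, so the component carries at least three branch points. Its preimage has positive genus and meets the rest of $C$ in one point. This again gives a subvariety of $B$ of degree one.

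Hence $E$ is smooth or is a cycle of $m\ge1$ rational curves. In the first case $B$ is of type (I). In the second, $C$ is a cycle of curves $H_j$, attached at ramification points $w_j,w_j'$, and the $H_j$ have positive genus by stability. Then $JC$ is the extension of $\prod JH_j$ by $\CC^*$ with class $\eta=(w_j-w_j')_j\ne0$. The isogeny $B\to\prod JH_j$ has degree $h^0(L)=2$. The extension splits when pulled back to $B$, so this isogeny is the double cover defined by $\eta$.
\end{proof}

\begin{pro}\label{structure}
Let $(A,\Theta)$ be an indecomposable ppav of dimension five, not a Jacobian, with $\dim\Sing\Theta\ge1$. Then one of the following holds:
\begin{itemize}
\item[\textnormal{(a)}] $A$ contains an abelian surface of degree two;
\item[\textnormal{(b)}] $A$ contains an abelian fourfold of type \textnormal{(I)} or \textnormal{(II)};
\item[\textnormal{(c)}] $A=B/\langle h\rangle$ as in Lemma \ref{quot}, with $B$ of type \textnormal{(I)} or \textnormal{(II)}.
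\end{itemize}
\end{pro}

\begin{proof}
The closure of the Jacobian locus consists of Jacobians and products, so $A\in\mathcal E_{5,t}$ for some $t$. Good reduction is preserved by isogeny. Therefore the isogeny of Theorem \ref{N1} specializes to an isogeny $B'\times B\to A$ with the same property, where $B$ has dimension $5-t$ and is a specialization of varieties of type (I).

Since $A$ is indecomposable, $B$ has no nonzero subvariety of degree one. For the same reason, every subvariety of $B'\times B$ of degree two and dimension less than five embeds in $A$. If one of these has dimension two or three, then it or its complement gives (a). This settles the case $t=2$.

For $t\le1$, apply Lemma \ref{limit} to $B$. If $B$ is of type (I), or if $m=1$, we get (b) or (c). If $m\ge2$, the preimage in $B$ of the product of any nonempty proper subset of the $JH_j$ is an abelian subvariety of degree two. One of these has dimension two or three unless the genera are $4$ and $1$. In that case one of them is a fourfold of type (II).
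\end{proof}

\section{Abelian varieties of dimension five}

\subsection{Non-symmetric theta divisors}

Following Marcucci and Pirola \cite{mp}, we use the fact that the two-torsion points of $\Theta$ also lie on $-\Theta$.

\begin{pro}\label{nonsym}
Let $(A,\Theta)$ be indecomposable of dimension $g\ge2$, with $\Theta$ not symmetric. Then $\Theta(2)\le4^g-2\cdot3^g+2^g$. If $g=5$, then $\Theta(2)\le561$.
\end{pro}

\begin{proof}
Let $M=2_A^*\OO(\Theta+a)$ with $a\in A$ general. The space $H^0(M)$ is the sum of the lines $2_A^*H^0(\OO(\Theta+a)\otimes P)$ for $P\in\Pic^0(A)[2]$. The group $A[2]$ acts on these lines by distinct characters, and none of them vanishes at the origin. Hence evaluation of $H^0(M)$ on $A[2]$ is an isomorphism (cf.\ Kempf \cite{kempf}).

Set $\Theta'=-\Theta$. The scheme $Y=\Theta\cap\Theta'$ is a complete intersection of codimension two containing $\Theta\cap A[2]$. Let $\mathcal I\subset\OO_Y$ be the ideal of this finite set. Since $M\equiv4\Theta$, the Koszul complex gives
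$$\Theta(2)=h^0(Y,M)-h^0(\mathcal I\otimes M)=4^g-2\cdot3^g+2^g-h^0(\mathcal I\otimes M).$$
This proves the first claim. For $g=5$ we have $4^5-2\cdot3^5+2^5=570$, so it remains to show that $h^0(\mathcal I\otimes M)\ge9$. Put $M'=M(-\Theta-\Theta')\equiv2\Theta$.

Suppose $Y$ is reduced, and let $\theta,\theta'$ be equations of $\Theta,\Theta'$. For general constant vector fields $\partial_1,\partial_2$, the section $\partial_1\theta\,\partial_2\theta'-\partial_2\theta\,\partial_1\theta'$ of $\OO_Y(\Theta+\Theta')$ is a nonzerodivisor. It vanishes on $\Theta\cap A[2]$, where $d\theta$ and $d\theta'$ are proportional. Thus $h^0(\mathcal I\otimes M)\ge h^0(Y,M')\ge32-2$, again by the Koszul complex.

Otherwise $Y$, being Cohen--Macaulay, is non-reduced at the generic point of some component $Z$. Give $Z$ its reduced structure. The annihilator in $\OO_Y$ of the ideal of $Z$ is isomorphic to $\omega_Z(-\Theta-\Theta')$. It vanishes at every generic point of $Y$, so it is nilpotent and is contained in $\mathcal I$. Let $\rho:X\to Z$ be a resolution, let $H$ be the pull-back of a general translate of $\Theta$, and set $p(k)=\chi(\omega_X(kH))$. The inclusion $\rho_*\omega_X\subset\omega_Z$ and Kawamata--Viehweg vanishing give
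$$h^0(\mathcal I\otimes M)\ge h^0(\omega_Z\otimes M')\ge p(2).$$
If $Z$ is a translate of an abelian subvariety, then its degree is at least two, and $p(2)\ge16$.

If it is not, then its Gauss map is nonconstant. So $p_g(X)\ge2$, and $K_X\cdot H^2>0$ because $|K_X|$ has a moving part. For general $P\in\Pic^0(X)$, generic vanishing \cite{gl} gives
$$p(0)=h^0(\omega_X\otimes P)\le h^0(\omega_X(H)\otimes P)=p(1).$$
Also $p(1)\ge p_g(X)\ge2$, and $H^3\ge6$ since $[\Theta]^3/6$ is an integral class. By Riemann--Roch,
$$p(2)=H^3+\tfrac12K_X\cdot H^2+2p(1)-p(0)>8.\qedhere$$
\end{proof}

\subsection{Abelian surfaces of degree two}

Case (a) of Proposition \ref{structure} is the one that comes closest to the hyperelliptic bound. We begin with some facts on $(1,2)$-polarized surfaces (cf.\ Barth \cite{barth}).

\begin{lem}\label{surface}
Let $(B,L)$ be a surface of degree two with no elliptic curve of degree one. Then $b_0=1$ and $b=0$. The other three orbits in $B[2]$ map to three distinct orbits in $\PP^1$.
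\end{lem}

\begin{proof}
We have $L^2=4$. By the Hodge index theorem, a curve $D$ with $L\cdot D\le2$ has $D^2=0$. In particular $L\cdot D=1$ is excluded by hypothesis. So a non-integral member of $|L|$ is a sum of two elliptic curves, meeting transversally in two points. The difference of these points preserves the member, and hence lies in $K$. An integral member has arithmetic genus three and geometric genus at least two, so it has at most one singular point. In both cases the singular points of a member lie in a single orbit.

An elliptic curve on $B$ does not move in a linear system, so $|L|$ has no fixed component. Its base locus therefore consists of the four odd points. If two orbits of even points had the same image, some member would be singular at a point of each, which is impossible.
\end{proof}

\begin{lem}\label{threefold}
Let $(B,L)$ be a threefold of degree two with no nonzero abelian subvariety of degree one. For $h\ne0$, let $m_h$ be the number of orbits in $B[2]$, outside the base locus, that map to the fixed points of $h$. Then $b_0=6$, and one of the following holds:
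\begin{itemize}
\item[\textnormal{(a)}] $b_h+m_h\le1$ for all $h\ne0$;
\item[\textnormal{(b)}] $(b_h,m_h)$ equals $(2,4)$ or $(3,6)$ for one $h\ne0$, while $b_{h'}=0$ and $m_{h'}\le1$ for the other two nonzero elements $h'$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $h\ne0$. Let $\Theta\subset J=B/\langle h\rangle$ be as in Lemma \ref{quot}, and let $\eta\in J$ generate $K/\langle h\rangle$. Then $B\to J$ is the double cover defined by $\eta$, and the base locus of $|L|$ is the preimage of $\Theta\cap(\Theta+\eta)$.

Either $J$ is the Jacobian of a curve of genus three, or it is a product of indecomposable factors $(J_i,\Theta_i)$ of dimensions $(1,2)$ or $(1,1,1)$. In the product case every component $\eta_i$ is nonzero, since otherwise $J_i$ would lift to a subvariety of $B$ of degree one.

Suppose an even point of $B[2]$ is a base point. Then every member of $|L|$ is singular along its orbit, so $\Theta$ has two singular points $z$ and $z+\eta$. This cannot happen on a Jacobian of dimension three. On a product, a singular point has at least two coordinates on the $\Theta_i$, while on an elliptic factor at most one of $z_i,z_i+\eta_i$ lies on $\Theta_i$. So it cannot happen on a product either. As there are $24$ odd points, $b_0=6$.

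Lemma \ref{quot} now reads
$$\Theta(2)=28+b_h+m_h.$$
For a Jacobian $\Theta(2)\le29$. So (a) holds if all three quotients are indecomposable.

Suppose $J$ is a product. The number of points of $J[2]$ off $\Theta$ is $3\cdot10$ or $3^3$, respectively, so $b_h+m_h$ is $6$ or $9$. The number off both $\Theta$ and $\Theta+\eta$ is $2\cdot6$ or $2^3$. Hence the number on both is $16$ or $18$. This number is $2(b_0+b_h)$, so $(b_h,m_h)$ is $(2,4)$ or $(3,6)$.

Finally, a point of $B^{h'}$ maps to a point $z$ with $2z=\eta$, so every $z_i$ has order four. A symmetric irreducible theta divisor in dimension one or two has no point of order four. (In genus two, such a point would give a non-Weierstrass point $p$ with $2p\sim2\bar p$, where $\bar p$ is its conjugate.) Thus $b_{h'}=0$. By the previous paragraph $B/\langle h'\rangle$ is then indecomposable, and so $m_{h'}\le1$.
\end{proof}

\begin{pro}\label{561}
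Let $(A,\Theta)$ be indecomposable of dimension five, with $\Theta$ symmetric. If $A$ contains an abelian surface of degree two, then $\Theta(2)\le561$.
\end{pro}

\begin{proof}
Let $B'$ be the surface and $B$ its complement. Lemmas \ref{glue}, \ref{surface} and \ref{threefold} give
$$\Theta(2)=520+8b+S,\qquad S=n(c_1)+n(c_2)+n(c_3),$$
where the $c_i$ lie in distinct orbits. There are ten orbits in $B[2]$ outside the base locus. One that maps to $Kc_i$ contributes $2$ to $n(c_i)$ if $c_i$ has a nontrivial stabilizer, and $1$ otherwise. So if $R$ is the set of nonzero $h\in K$ fixing some $c_i$, then
$$S\le10+\sum_{h\in R}m_h,\qquad\text{and}\qquad S=2\sum_{h\ne0}m_h\ \text{ if }\#R=3.$$
In case (a) of Lemma \ref{threefold} we get $8b+S\le10+3\cdot8=34$. In the case $(2,4)$ we get $8b+S\le16+10+6=32$. In the case $(3,6)$ we have $S\le10+6+1$ if $\#R\le2$, and $S\le16$ if $\#R=3$. Thus $8b+S\le24+17=41$.
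\end{proof}

\subsection{Varieties of types (I) and (II)}

\begin{pro}\label{types}
Let $B$ be of type \textnormal{(I)} or \textnormal{(II)} and dimension $t\ge2$. Then
$$b_0=4^{t-1}-\frac12\binom{2t}{t},\qquad n(c)\le\frac1t\binom{2t}{t-1}\quad\text{for all }c\in\PP^1.$$
For $h\ne0$ we have $b_h=0$, with one exception: if $B$ is of type \textnormal{(II)} and $h$ generates the kernel of $B\to JH$, then $b_h=4^{t-1}-\binom{2t}{t-1}$.
\end{pro}

\begin{proof}
In each case we label the points counted by $n(c)$ with distinct $t$-element subsets of a set of size $2t$, no two of which share $t-1$ elements. Counting subsets of size $t-1$ then gives the bound on $n(c)$.

\medskip\noindent\emph{Type} (I). Let $f:C\to E$ be the cover, $\sigma$ its involution and $\Delta$ its branch locus, and write $f_*\OO_C=\OO_E\oplus\delta^{-1}$. Identify $B$ with
$$\{M\in\Pic^t(C):\Nm M=\delta\},$$
taking a fixed point of $\sigma$ as origin. Then $\sigma$ acts as $-1$, the group $K$ is $f^*\Pic^0(E)[2]$, and $f_*M$ has rank two and trivial determinant.

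By descent, the points of $B[2]$ are the bundles $M=f^*N(R_U)$, where $U\subset\Delta$, the divisor $R_U$ is the reduced preimage of $U$, and $N^2(U)\cong\delta$. For such a bundle $f_*M=N\oplus N^{-1}$. Each point comes from exactly two pairs, $(N,U)$ and $(N^{-1},\Delta-U)$, one for each linearization of $M$. Thus the orbits in $B[2]$ correspond to the partitions $\{U,\Delta-U\}$ with $\#U\equiv t\pmod2$, and $f_*M$ is semistable exactly when $\#U=t$.

For $v\in\Pic^0(E)$, put $G_v=\{M\in B:h^0(f_*M\otimes v)>0\}$. If $f_*M$ is unstable, then $M$ lies on every $G_v$. If $f_*M$ is semistable with graded pieces $N^{\pm1}$, then $M\in G_v$ exactly when $v=N^{\pm1}$. There are four choices of $N$ for each $U$ with $\#U=t$, so no $G_v$ is all of $B$, and $G_v$ varies with $v$.

The $G_v$ are cut out by translates of the theta divisor of $C$ along the complement $f^*\Pic^0(E)$ of $B$. They are therefore linearly equivalent, and fill the pencil $|L|$. Each is $\sigma$-invariant, so $L$ is normalized as in Section \ref{pencils}. The base locus is the set where $f_*M$ is unstable, which gives the value of $b_0$.

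A point of $B[2]\cap G_v$ outside the base locus has the form $f^*v(R_U)$ with $\OO(U)\cong\delta\otimes v^{-2}$. Two different such sets $U$ cannot share $t-1$ points, since distinct points of $E$ are not linearly equivalent.

Finally, if $M\in B^h$ with $h=f^*\epsilon\ne0$, then $f_*M\cong f_*M\otimes\epsilon$. An unstable bundle of rank two has a unique destabilizing line subbundle, so it admits no such isomorphism. Hence $b_h=0$.

\medskip\noindent\emph{Type} (II). Let $\sigma$ be the hyperelliptic involution, let $\xi$ be a function with divisor $2w-2w'$, and let $\Delta$ be the set of the other $2t$ Weierstrass points. In $\Pic^t(H)$ consider the theta divisors $D=W_{t-1}+w$ and $D'=W_{t-1}+w'$. The $\sigma$-invariant rational function $p_1+\dots+p_t\mapsto\prod\xi(p_i)$ has divisor $2D-2D'$.

We identify $B$ with the double cover of $\Pic^t(H)$ obtained by adjoining a square root $\phi$ of this function. Then $\phi$ defines the pencil $|L|$. As origin we take a fixed point of the lift of $\sigma$ that preserves $\phi$. Let $h$ generate the kernel of the cover. It sends $\phi$ to $-\phi$.

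The set $B^0\cup B^h$ is the preimage of the fixed points of $\sigma$. These are the $4^t$ classes
$$M_U=\sum_{r\in U}r+(t-\#U)w,\qquad U\subset\Delta,$$
and $M_{\Delta-U}=M_U+w-w'$. By the usual description of hyperelliptic theta characteristics \cite{tata}, $M_U\notin D$ exactly when $\#U\in\{t,t+1\}$. Likewise $M_U\notin D'$ exactly when $\#U\in\{t,t-1\}$.

Over $M_U$ with $\#U=t$ we have $\phi^2=\prod_{r\in U}\xi(r)\ne0,\infty$. Such values are not fixed by $h$, so these points lie in $B^0$. If $\#U=t-1$, then $M_U$ is a smooth point of $D$ not on $D'$. The even function $\phi$ has nonzero differential at its preimages, so these lie in $B^h$. This gives $b_0$ and $b_h$.

The points counted by $n(c)$ lie over distinct $M_U$ with $\#U=t$ and $\prod_{r\in U}\xi(r)=c^2$. Two such sets cannot share $t-1$ points, since $\xi$ is injective on $\Delta$.

Finally, let $h'\in K-\langle h\rangle$. A point of $B^{h'}$ lies over a class $M$ with $\sigma M=M+w-w'$. Suppose $M\in D$, and write $M=G+w$ with $G$ effective. Remove from $G$ its Weierstrass points and conjugate pairs, leaving $G_1$. Then $G_1+w\sim\sigma G_1+w'$. The left side has degree at most $t$ and contains no fiber of $\xi$, so it does not move. But the two divisors are different. Hence $M\notin D$, and $b_{h'}=0$.
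\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{teo}\label{detail}
Let $(A,\Theta)$ be indecomposable of dimension five, with $\Theta$ symmetric, and suppose it is not a hyperelliptic Jacobian.
\begin{itemize}
\item[\textnormal{(a)}] If $\Sing\Theta$ is finite, then $\Theta(2)\le556$.
\item[\textnormal{(b)}] If $A$ is a Jacobian, then $\Theta(2)\le512$.
\item[\textnormal{(c)}] If $A$ contains an abelian surface of degree two, then $\Theta(2)\le561$.
\item[\textnormal{(d)}] In all other cases, $\Theta(2)\le537$.
\end{itemize}
\end{teo}

\begin{proof}
There are $496$ points of $A[2]$ at which $\Theta$ has odd multiplicity.

(a) Four general first derivatives of the theta function cut out on $\Theta$ a finite scheme of length $\Theta^5=120$. This scheme has length at least two at each singular point of $\Theta$. So there are at most $60$ singular points.

(b) We use a crude form of a classical argument. By Clifford's theorem, an effective even theta characteristic on a non-hyperelliptic curve $C$ of genus five is a pencil. It gives a quadric of rank three containing the canonical curve, and is determined by that quadric.

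Conversely, a quadric of rank three containing the curve comes from a base point free pencil $|D|$ and a divisor in $|K_C-2D|$. Here $D$ is a theta characteristic or the unique $g^1_3$, so there are finitely many such quadrics. In the net of quadrics containing the curve they are cut out by $4\times4$ minors. By B\'ezout's theorem there are at most $16$.

(c) This is Proposition \ref{561}.

(d) We are in case (b) or (c) of Proposition \ref{structure}. In the first case, the complement of the fourfold is an elliptic curve of degree two, whose pencil has no base points. Lemma \ref{glue} and Proposition \ref{types} give
$$\Theta(2)=384+2b+4b_0+n(c_1)\le384+2\cdot8+4\cdot29+14=530.$$
In the second case $b_h=0$, because the exception in Proposition \ref{types} would make $A$ a hyperelliptic Jacobian. Lemma \ref{quot} then gives
$$\Theta(2)\le256+2\cdot130+21=537.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
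A symmetric theta divisor on a hyperelliptic Jacobian of dimension five has $\Theta(2)=4^5-\binom{11}{5}=562$. In every other case $\Theta(2)\le561$, by Proposition \ref{nonsym} and Theorem \ref{detail}.
\end{proof}

\section{Higher dimensions}

\subsection{Theta divisors attached to binary codes}

Let $\cC\subset\FF_2^g$ be a linear subspace, and write $|x|$ for the number of nonzero coordinates of a word $x\in\cC$. We will assume:
\begin{itemize}
\item[$(\dag)$] no coordinate vanishes identically on $\cC$, and the supports of any two nonzero words meet.
\end{itemize}
Let $\Lambda,\Lambda'\subset\ZZ^g$ be the preimages of $\cC$ and $\cC^\perp$. This is Construction A of \cite{cs}, and $\frac12\Lambda'$ is the lattice dual to $\Lambda$. For a diagonal matrix $\tau$ with entries $\tau_j$ in the upper half-plane, set
$$A=\CC^g/\tfrac12(\Lambda'+\tau\Lambda),\qquad
\vartheta(z)=\sum_{n\in\Lambda}\exp\Bigl(\frac{\pi i}2\,n\cdot\tau n+2\pi i\,n\cdot z\Bigr).$$
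If the columns of $G$ are a basis of $\Lambda$, then $\vartheta(z)$ is Riemann's theta function with period matrix $\frac12G^t\tau G$, evaluated at $G^tz$. So $\vartheta$ defines a symmetric theta divisor $\Theta$ on $A$.

\begin{lem}\label{irred}
If $g\ge3$ and $(\dag)$ holds, then $(A,\Theta)$ is indecomposable for every $\tau$.
\end{lem}

\begin{proof}
The sign changes $s_j$ of the coordinates are commuting automorphisms of $(A,\Theta)$, so they permute its indecomposable factors. The tangent space to the product of the factors in one orbit is stable under every $s_j$, and hence is a coordinate subspace. If there were several orbits, then $\Lambda$, and with it $\cC$, would split along a nontrivial partition of the coordinates. This contradicts $(\dag)$, so there is one orbit.

If there were several factors, some $s_j$ would move one of them. It would then move all of them, since the group is abelian and transitive, and so would have trace zero on $\CC^g$. But its trace is $g-2$.
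\end{proof}

\begin{pro}\label{count}
If $(\dag)$ holds, then
$$4^g-\Theta(2)\le3^g+\sum_{0\ne x\in\cC}\Bigl(\bigl(4^{|x|-1}+1\bigr)3^{g-|x|}-2^g\Bigr).$$
\end{pro}

\begin{proof}
The points of $A[2]$ are $z=\frac14(u+\tau\lambda)$, with $u\in\Lambda'/2\Lambda'$ and $\lambda\in\Lambda/2\Lambda$. Up to a nonzero factor, $\vartheta(z)$ equals
\begin{equation}\label{series}
\sum_{\mu\in\lambda+2\Lambda}\exp\Bigl(\frac{\pi i}8\,\mu\cdot\tau\mu+\frac{\pi i}4\,\mu\cdot u\Bigr).
\end{equation}
The even integer $\mu\cdot u$ is constant modulo $4$ in this sum. If it is $2$ modulo $4$, the terms $\mu$ and $-\mu$ cancel. Moreover, the part of the sum over a coset of $4\ZZ^g$ is a product of series in one variable. The $j$th of these vanishes if $\mu_j\equiv2\pmod4$ and $u_j$ is odd, because the terms $\mu_j$ and $-\mu_j$ cancel.

So every point of $A[2]$ off $\Theta$ is the image of a pair $(u,\mu)\in\Lambda'/2\Lambda'\times\Lambda/4\ZZ^g$ such that
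\begin{itemize}
\item[(i)] there is no $j$ with $u_j$ odd and $\mu_j\equiv2\pmod4$;
\item[(ii)] $\mu\cdot u\equiv0\pmod4$.
\end{itemize}
Let $x\in\cC$ and $y\in\cC^\perp$ be the reductions of $\mu$ and $u$ modulo $2$, and let $P(x)$ be the number of pairs satisfying (i) with a given $x$. Each $y$ has $\#\cC$ lifts $u$. For each of them, the number of choices of $\mu$ is $\prod_jf_j(y_j)$, where $f_j(y_j)=1$ if $(x_j,y_j)=(0,1)$, and $f_j(y_j)=2$ otherwise. By orthogonality of characters,
$$P(x)=\#\cC\sum_{y\in\cC^\perp}\prod_jf_j(y_j)=\sum_{k\in\cC}\prod_j\bigl(f_j(0)+(-1)^{k_j}f_j(1)\bigr).$$
The $j$th factor is $4,0,3,1$ for $(x_j,k_j)=(1,0),(1,1),(0,0),(0,1)$, respectively. Using $(\dag)$, we get
$$P(0)=\sum_{k\in\cC}3^{g-|k|},\qquad P(x)=4^{|x|}3^{g-|x|}\quad(x\ne0).$$

Let $x\ne0$, and choose $j$ with $x_j=1$. Adding $2$ to $u_j$ preserves (i) and changes $\mu\cdot u$ by $2$ modulo $4$. So half of the $P(x)$ pairs satisfy (ii). Among these, $(u,\mu)$ and $(u,-\mu)$ are distinct and give the same point. Thus $x$ accounts for at most $P(x)/4$ points.

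For $x=0$, the $2^g\,\#\cC$ pairs with $y=0$ give only $2^g$ points. Thus $x=0$ accounts for at most $P(0)-(\#\cC-1)2^g$ points. Summing over $x$ gives the bound.
\end{proof}

For the repetition code $\cC=\{0,(1,\dots,1)\}$, the proposition reads
\begin{equation}\label{rep}
4^g-\Theta(2)\le4^{g-1}+3^g-2^g+1.
\end{equation}
In this case $\vartheta$ is a sum of two products of elliptic theta functions. These ppavs occur among the degenerate bielliptic Prym varieties whose singularities and Gauss maps are studied in \cite{pod1,pod2}.

\begin{exa}\label{ex65}
The bound of Proposition \ref{561} is attained. Take the repetition code with $g=5$ and all $\tau_j=\tau_0$. The right side of \eqref{rep} is $468$.

Let $\alpha$ and $\beta$ be the sums of $\exp(\pi i\tau_0n^2/2)$ over even and odd $n$. Then $(\beta/\alpha)^4$ is the modular lambda function at $2\tau_0$, and replacing $\tau_0$ by $\tau_0+1$ multiplies $\beta/\alpha$ by $i$. So we may choose $\tau_0$ with $\beta/\alpha=e^{\pi i/3}$. Take $u=0$, and let $\lambda$ be twice a standard basis vector. The series \eqref{series} is then $\alpha^4\beta+\alpha\beta^4=0$. These five distinct points have $x=y=0$, so they were counted among the $468$. Hence $\Theta(2)\ge1024-463=561$.

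On the other hand, $z_3=z_4=z_5=0$ defines an abelian surface of degree two. So $\Theta(2)=561$ by Proposition \ref{561}.
\end{exa}

\subsection{Proofs of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
Define $r$ by $2^r-1\le g\le2(2^r-1)$. We can write
$$g=\sum_{i=1}^m(2^{r_i}-1),\qquad r=r_1\ge\dots\ge r_m\ge1,\qquad m\le r+1.$$
Indeed, the remainder $g-(2^r-1)$ is $0$, or $2^r-1$, or a number to which induction on $r$ applies.

Choose subspaces $V_i\subset\FF_2^r$ of dimension $r_i$, and list the nonzero vectors of $V_1,\dots,V_m$ in turn. Evaluating linear forms on this list gives a code $\cC\subset\FF_2^g$ with $2^r-1\le g$ nonzero words. It satisfies $(\dag)$, since $V_1=\FF_2^r$ and any two nonzero linear forms take the value $1$ at a common vector. So $(A,\Theta)$ is indecomposable by Lemma \ref{irred}.

A linear form is nonzero on at most $2^{r_i-1}$ vectors of $V_i$. Hence every word has $|x|\le(g+r+1)/2$. Since $4^{|x|-1}+1\le4^{|x|}/2$ for $x\ne0$, Proposition \ref{count} gives
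$$4^g-\Theta(2)\le3^g+\frac g2\Bigl(\frac43\Bigr)^{(r+1)/2}12^{g/2}.$$
Now $(4/3)^{(r+1)/2}\le2^{(r+1)/4}\le(4g)^{1/4}$. The right side is therefore at most $(1+g^{5/4}/\sqrt2)\,12^{g/2}$, and this is at most $g^{5/4}12^{g/2}$ for $g\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The case $g=1$ is trivial. For $g=2,3,4$ the right side of $(*)$ is $6,29,130$. If $\Theta$ is not symmetric, Proposition \ref{nonsym} gives the smaller bounds $2,18,110$. If $\Theta$ is symmetric, then $(*)$ says that at most $0,1,10$ even theta constants vanish. This is classical for $g=2,3$, and is proven in \cite{deb1} for $g=4$. The case $g=5$ is Theorem \ref{A}.

For $6\le g\le11$, the repetition code violates $(*)$, by Lemma \ref{irred} and \eqref{rep}:
$$\begin{array}{c|rrrrrr}
g&6&7&8&9&10&11\\ \hline
\text{bound \eqref{rep}}&1690&6156&22690&84708&320170&1223676\\
\binom{2g+1}{g}&1716&6435&24310&92378&352716&1352078
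\end{array}$$

For $g\ge12$, divide the coordinates into three blocks of sizes $\lfloor g/3\rfloor$ or $\lceil g/3\rceil$. Let the nonzero words of $\cC$ be those whose support is the union of two blocks. Then $(\dag)$ holds, and $3^{g-|x|}\le2^g$ for $x\ne0$. Proposition \ref{count} gives
$$1-4^{-g}\Theta(2)\le a_g:=(3/4)^g+(3/4)^{1+\lfloor g/3\rfloor}.$$
Set $d_g=4^{-g}\binom{2g+1}{g}$, so that $d_{g+1}/d_g=(2g+3)/(2g+4)$. For $g=12,13,14$ we have $a_g<0.27<d_{14}\le d_g$. For all $g\ge12$ we have $a_{g+3}\le\frac34a_g$ and $d_{g+3}\ge(27/28)^3d_g>\frac34d_g$. Hence $a_g<d_g$ for every $g\ge12$, and $(*)$ fails.
\end{proof}

\begin{rem}
We have not determined the maximum of $\Theta(2)$ for $g\ge6$. By \cite{ps} and Theorem \ref{B}, the least number of two-torsion points off an irreducible theta divisor lies between $3^g$ and $g^{5/4}(2\sqrt3)^g$. It would be interesting to know whether $2\sqrt3$ is the true rate of growth.
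\end{rem}

\begin{rem}
All the examples in this section are isogenous to products of elliptic curves. They do not decide whether $(*)$ holds in higher dimensions for simple abelian varieties, and we do not address the corresponding question for Jacobians.
\end{rem}

\begin{thebibliography}{99}

\bibitem{aps} R. Auffarth, G. P. Pirola and R. Salvati Manni, \emph{Torsion points on theta divisors}, Proc. Amer. Math. Soc. \textbf{145} (2017), 89--99.

\bibitem{barth} W. Barth, \emph{Abelian surfaces with $(1,2)$-polarization}, Adv. Stud. Pure Math. \textbf{10} (1987), 41--84.

\bibitem{bea} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

\bibitem{bl} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{cs} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

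\bibitem{deb1} O. Debarre, \emph{Annulation de th\^etaconstantes sur les vari\'et\'es ab\'eliennes de dimension quatre}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 885--888.

\bibitem{deb2} O. Debarre, \emph{Sur les vari\'et\'es ab\'eliennes dont le diviseur th\^eta est singulier en codimension $3$}, Duke Math. J. \textbf{57} (1988), 221--273.

\bibitem{don} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem{gl} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem{hm} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--86.

\bibitem{kempf} G. Kempf, \emph{Multiplication over abelian varieties}, Amer. J. Math. \textbf{110} (1988), 765--773.

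\bibitem{mp} V. O. Marcucci and G. P. Pirola, \emph{Points of order two on theta divisors}, arXiv:1202.1517.

\bibitem{tata} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem{ps} G. Pareschi and R. Salvati Manni, \emph{$2$-torsion points on theta divisors}, Int. Math. Res. Not. (2021); arXiv:1907.07084.

\bibitem{pod1} C. Podelski, \emph{The Gauss map for bielliptic Prym varieties}, arXiv:2311.13521.

\bibitem{pod2} C. Podelski, \emph{The boundary of the bielliptic Prym locus}, arXiv:2312.16591.

\bibitem{var} R. Varley, \emph{Weddle's surfaces, Humbert's curves, and a certain $4$-dimensional abelian variety}, Amer. J. Math. \textbf{108} (1986), 931--951.

\end{thebibliography}

\end{document}
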